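\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{restated}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{restated}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On the smallest non-nilpotent quotient of $\IA_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
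Let $\IA_n$ be the Torelli subgroup of $\Aut(F_n)$. We prove that for $n\geqslant 60$ its smallest non-nilpotent quotient is $\PGL_{n-1}(3)$, and that this quotient occurs in exactly $2^n-1$ ways, one for each connected double cover of the rose. We also prove that actions of $\IA_n$ on sets, and unitary representations of $\IA_n$, have abelian image unless their degree is exponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Nielsen and Magnus, a basic problem about automorphisms of the free group $F_n$ has been to understand the \emph{Torelli group}
\[
\IA_n=\ker\big(\Aut(F_n)\to\GL_n(\Z)\big).
\]
It is the part of $\Aut(F_n)$ about which the theory of arithmetic groups says nothing. Magnus \cite{Mag35} showed that it is finitely generated. The present article concerns its finite quotients.

Such quotients are plentiful. The group $\IA_n$ is residually torsion-free nilpotent (Andreadakis \cite{And}), and so it has many finite nilpotent quotients, beginning with the group of order $2$. It has others as well: large alternating groups by a theorem of Gilman \cite{Gil}, and linear groups coming from the homology of finite covers, as studied by Grunewald--Lubotzky \cite{GL}. It is natural to ask where the non-nilpotent quotients begin.

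Questions of this type have been answered for several related groups. The smallest non-abelian quotient of $\Aut(F_n)$ is $\PSL_n(2)$ (Baumeister--Kielak--Pierro \cite{BKP}). That of the mapping class group in genus $g\geqslant3$ is $\operatorname{Sp}_{2g}(2)$ (Kielak--Pierro \cite{KP}), and that of the braid group on $n\geqslant5$ strands is $S_n$ (Kolay \cite{Kol}). The proofs rely on finite subgroups or on a generating conjugacy class, and $\IA_n$ has neither. For $\IA_n$ itself, the closest result known to us is due to Ershov--He \cite{EH}: a quotient of $\IA_n$ is nilpotent if the $k$-th term of its lower central series is abelian, provided that $n\geqslant 8k-4$, or that $k=2$ and $n\geqslant4$. This places no restriction on non-solvable quotients.

Let $\chi\colon F_n\to\{\pm1\}=\F_3^\times$ be a non-trivial character. The twisted homology $V_\chi=\mathrm H_1(F_n;\F_3^\chi)$ is the $(-1)$-eigenspace of the deck transformation in the mod $3$ homology of the corresponding double cover of the rose. It has dimension $n-1$, and the action of $\IA_n$ on it yields an epimorphism
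\[
\phi_\chi\colon\IA_n\to\PGL(V_\chi)\cong\PGL_{n-1}(3).
\]

\begin{mainthm}[\ref{main}]
Let $n\geqslant60$, and let $\phi\colon\IA_n\to G$ be an epimorphism onto a finite group which is not nilpotent. Then $|G|\geqslant|\PGL_{n-1}(3)|$. Equality holds if and only if $\ker\phi$ is one of the $2^n-1$ distinct subgroups $\ker\phi_\chi$.
\end{mainthm}

Thus $\PGL_{n-1}(3)$ is also the smallest non-solvable quotient of $\IA_n$, and for even $n$ it is the smallest non-abelian simple one. The maps $\phi_\chi$ kill inner automorphisms, so the theorem holds for the Torelli subgroup of $\Out(F_n)$ as well. Some restriction on $n$ is necessary, since $\PGL_2(3)\cong S_4$ maps onto $S_3$. We do not settle the cases $4\leqslant n<60$.

Our second theorem bounds the degree of a quotient rather than its order.

\begin{mainthm}[\ref{unitary}]
Let $n\geqslant3$. Every unitary representation of $\IA_n$ of dimension at most $2^{(n-3)/16}$ has abelian image. In particular, every subgroup of $\IA_n$ of index at most $2^{(n-3)/16}$ contains the commutator subgroup.
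\end{mainthm}

Through $\phi_\chi$ the group $\IA_n$ acts on the $(3^{n-1}-1)/2$ lines of $V_\chi$. Hence the least size of a set on which it acts with non-abelian image grows exponentially with $n$.

\smallskip
Both proofs study the automorphisms $y\mapsto yw$, where $y$ is a basis element and $w$ is a commutator in the other basis elements. In Section \ref{sec nilp} we show that a finite quotient is nilpotent if it kills all of these for $w$ of some fixed weight, small compared with $n$. The argument imitates the proof that $K_2$ is central in the Steinberg group \cite[\S5]{Mil}.

For a fixed $w$ and varying $y$ these automorphisms commute, and any product of them is again of the same kind with respect to another basis. This relation lies behind the non-linearity theorem of Formanek--Procesi \cite{FP}. In Section \ref{sec unitary} we combine it with an averaging argument to prove Theorem \ref{unitary}. The general idea of moving commuting subgroups of $\IA_n$ around by $\GL_n(\Z)$ also appears in \cite{EH} and in the work of Church--Ershov--Putman \cite{CEP}.

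For a fixed $y$ and varying $w$ we obtain quotients of free groups which are invariant under $\IA$-automorphisms. Section \ref{sec inv} shows that these are large unless they are close to metabelian. In the metabelian case we construct, in Section \ref{sec st}, a homomorphism from a Steinberg group to $G$. Section \ref{sec end} identifies the quotient. The classification of finite simple groups is not used. The numerical estimates are collected in the appendix.

\section{Preliminaries}

\subsection{Notation}
We write $[g,h]=ghg^{-1}h^{-1}$ and $[g_1,\dots,g_c]=[[g_1,\dots,g_{c-1}],g_c]$. The derived subgroup of a group $A$ is $A'$, and its lower central series is $A=\gamma_1A\geqslant\gamma_2A\geqslant\cdots$. Automorphisms are composed as functions.

Let $F=F_n$. Once a basis of $F$ is chosen, we call its elements \emph{letters}, and a subgroup generated by letters a \emph{factor}. We write $F(Y)$ for the factor generated by $Y$, and $F^y$ for the factor generated by all letters other than $y$. An automorphism of a factor $A$ is extended to $F$ by fixing the remaining letters, so that $\IA(A)\leqslant\IA_n$.

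A \emph{simple commutator of weight $c$} is an element $[a_1,\dots,a_c]$ in which the $a_i$ are letters. Those lying in a factor $A$ generate $\gamma_cA$ as a normal subgroup of $A$, and they generate it modulo $\gamma_{c+1}A$. Modulo $\gamma_{c+1}A$, commutators of weight $c$ are multilinear.

\subsection{Some elements of $\IA_n$}
For a letter $y$ and $w\in F^y$ define automorphisms
\[
\rho_y(w)\colon y\mapsto yw,\qquad \lambda_y(w)\colon y\mapsto w^{-1}y,\qquad \kappa_y(w)=\lambda_y(w)\rho_y(w),
\]
which fix all other letters. The maps $\rho_y$ and $\lambda_y$ are homomorphisms with commuting images, and they are conjugate under the inversion of $y$. For $v,w\in F^y$, $g\in\Aut(F^y)$ and $\tau\in\{\rho,\lambda,\kappa\}$ we have
\begin{equation}\label{conj}
\kappa_y(v)\rho_y(w)\kappa_y(v)^{-1}=\rho_y(vwv^{-1}),\qquad g\,\tau_y(w)\,g^{-1}=\tau_y(g(w)).
\end{equation}
In particular $\tau_y(w)$ and $\tau'_z(v)$ commute if $y\neq z$ and neither letter occurs in $v$ or $w$.

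We use two classical facts. First, $\IA_n$ is generated by the \emph{Magnus generators} $\kappa_y(a)$ and $\rho_y([a,b])$, where $y,a,b$ are distinct letters \cite{Mag35}. Second, let $\mathcal A_i$ be the group of automorphisms acting trivially on $F/\gamma_{i+1}F$. Then $\mathcal A_i$ acts trivially on each $\gamma_dF/\gamma_{d+i}F$, and $[\mathcal A_i,\mathcal A_j]\leqslant\mathcal A_{i+j}$ \cite{And}.

\begin{lem}\label{classes}
Let $A$ be a factor, let $Y$ be the set of letters outside $A$, and let $w\in A'$. To every epimorphism $\sigma\colon F(Y)\to\Z$ one can assign a conjugacy class $C(\sigma)$ of $\IA_n$ with the following property. If $y_1,\dots,y_m$ is any basis of $F(Y)$, with dual basis $\sigma_1,\dots,\sigma_m$, and $\emptyset\neq I\subseteq\{1,\dots,m\}$, then
\[
\prod_{j\in I}\rho_{y_j}(w)\in C\Big(\sum_{j\in I}\sigma_j\Big).
\]
Here $\rho_{y_j}$ refers to the basis of $F$ formed by the letters of $A$ and $y_1,\dots,y_m$.
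\end{lem}
\begin{proof}
Choose a basis with $\sigma_1=\sigma$, and let $C(\sigma)$ be the class of $\rho_{y_1}(w)$. Another such choice conjugates $\rho_{y_1}(w)$ by some $\alpha\in\Aut(F(Y))$ preserving $\sigma$. The stabiliser of $\sigma$ in $\GL_m(\Z)$ is generated by the images of $\Aut(F(y_2,\dots,y_m))$ and of the $\lambda_{y_1}(y_i)$, all of which commute with $\rho_{y_1}(w)$. So $\alpha$ is the product of an element of $\IA_n$ and an element centralising $\rho_{y_1}(w)$, and $C(\sigma)$ is well defined.

Now fix $i\in I$, and replace $y_j$ by $y_jy_i^{-1}$ for every $j\in I\smallsetminus\{i\}$. In the new basis the product in the statement is $\rho_{y_i}(w)$, and the functional dual to $y_i$ is $\sum_{j\in I}\sigma_j$.
\end{proof}

\begin{cor}\label{spread}
Let $A,Y,w$ be as above, and let $\phi$ be a homomorphism defined on $\IA_n$. If $\phi\rho_y(w)\neq1$ for some $y\in Y$, then $Y$ can be replaced by another basis of $F(Y)$ so that $\phi\rho_y(w)\neq1$ for all $y\in Y$.
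\end{cor}
\begin{proof}
Suppose that $\phi\rho_{y_1}(w)\neq1$. For $j\geqslant2$, the map $\phi$ cannot kill both $\rho_{y_j}(w)$ and $\rho_{y_1}(w)\rho_{y_j}(w)$. Choose $\sigma_j'\in\{\sigma_j,\sigma_1+\sigma_j\}$ such that $\phi$ does not kill $C(\sigma'_j)$. Then $\sigma_1,\sigma_2',\dots,\sigma_m'$ is dual to a basis of $F(Y)$, which is as required.
\end{proof}

\subsection{Linear quotients}\label{sec lin}
We recall the Magnus representation; see \cite{Bac}. Number the letters $x_1,\dots,x_n$, and let $\Lambda=\Z[F/F']=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. Define $\partial\colon F\to\Lambda^n$ by $\partial x_i=e_i$ and $\partial(uv)=\partial u+\bar u\,\partial v$, where $\bar u$ is the image of $u$ in $\Lambda$. By a theorem of Magnus \cite{Mag39}, $\partial$ induces an embedding of $\Lambda$-modules $F'/F''\to\Lambda^n$. Its image lies in the kernel of the map $\varepsilon\colon e_i\mapsto t_i-1$.

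For $g\in\IA_n$ let $J(g)$ be the $\Lambda$-linear map $e_i\mapsto\partial(g(x_i))$. Then $J$ is a homomorphism, $\partial(g(w))=J(g)\partial w$, and $\varepsilon J(g)=\varepsilon$.

Put $s=t_1-1$. Once $s$ is inverted, $\ker\varepsilon$ is free on the vectors
\[
f_l=t_l^{-1}\big(e_l-s^{-1}(t_l-1)e_1\big),\qquad 2\leqslant l\leqslant n.
\]
For $j\geqslant2$ and $u\in(F^{x_j})'$ we have
\begin{equation}\label{elem}
J(\rho_{x_j}(u))\colon\quad f_j\mapsto f_j+\partial u,\qquad f_l\mapsto f_l\quad(l\neq j).
\end{equation}
Define $u_1(x_l)=[x_l^{-1},x_1]$ and $u_{N+1}(x_l)=[x_1,u_N(x_l)]$. Then
\begin{equation}\label{engel}
u_N(x_l)\in\gamma_{N+1}F(x_1,x_l),\qquad\partial u_N(x_l)=s^Nf_l.
\end{equation}

Given a non-trivial $\chi\colon F\to\F_3^\times$, the substitution $t_i\mapsto\chi(x_i)$ turns $\varepsilon$ into a map $\F_3^n\to\F_3$ with kernel $V_\chi$, and turns $J$ into the natural action $J_\chi$ of $\IA_n$ on $V_\chi$. Being an action on homology, $J_\chi$ does not depend on the basis.

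\begin{prop}\label{natural}
Let $n\geqslant3$. Each $\phi_\chi$ is surjective and kills the inner automorphisms, and $\ker\phi_\chi$ determines $\chi$.
\end{prop}
\begin{proof}
Number the letters so that $\chi(x_1)=-1$. Then $s$ specialises to $1$, and $f_2,\dots,f_n$ give a basis of $V_\chi$. By \eqref{elem} and \eqref{engel} the image of $J_\chi$ contains the elementary matrices. Conjugation by $x_i$ multiplies every $\partial u_1(x_l)$ by $t_i$, so it acts as a scalar.

The map $J_\chi(\kappa_y(a))$ differs from the identity by a map of rank at most one, and has determinant $\chi(a)$. Hence $J_\chi$ maps onto $\GL(V_\chi)$. Moreover, $\phi_\chi(\kappa_y(a))$ has order $2$ if $\chi(a)=-1$, and odd order otherwise.
\end{proof}

\begin{lem}\label{two letters}
Let $Q$ be a metabelian quotient of $F$ which is not nilpotent. The letters can be numbered so that $u_N(x_2)\neq1$ in $Q$ for all $N$.
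\end{lem}
\begin{proof}
The $\Lambda$-module $Q'$ is generated by the $[x_l,x_m]$. Some $t_i-1$ does not act nilpotently on it, and we may take $i=1$. For $l,m\geqslant2$ we have
\[
\partial[x_1,x_l]=st_lf_l,\qquad \partial[x_l,x_m]=(t_l-1)t_mf_m-(t_m-1)t_lf_l .
\]
So $sQ'$ lies in the submodule generated by the $u_1(x_l)$, and one of these is not annihilated by any power of $s$.
\end{proof}

\section{Nilpotent groups}\label{sec nilp}

For $c\geqslant2$ let $R_c$ be the normal closure of $\rho_y(\gamma_cF^y)$ in $\Aut(F)$. It is generated by the elements $\rho_y(w)$, as we range over all bases, all letters $y$, and all simple commutators $w\in F^y$ of weight $c$.

\begin{lem}\label{rename}
Let $c\geqslant1$, and let $N$ be a normal subgroup of $\Aut(F)$ containing $R_{c+1}$. Let $x\neq z$ be letters, and suppose that $g\in\Aut(F^z)\cap\mathcal A_c$ commutes modulo $N$ with $\rho_x(z)$ and $\lambda_x(z)$. Then $g$ commutes modulo $N$ with the automorphism $\omega_{xz}\colon x\mapsto z,\ z\mapsto x^{-1}$.
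\end{lem}
\begin{proof}
We have $g\rho_z(x)g^{-1}=\rho_z(g(x))\in\rho_z(x)R_{c+1}$ and $\omega_{xz}=\rho_x(z)\rho_z(x)^{-1}\lambda_x(z)^{-1}$.
\end{proof}

Note that conjugating an element of $\Aut(F^z)$ by $\omega_{xz}$ renames $x$ as $z$. In the next two statements $N$ is a normal subgroup of $\Aut(F)$, and $T$ is the image of $\IA_n$ in $\Aut(F)/N$.

\begin{lem}\label{weight two}
Let $n\geqslant6$. If the image of $R_2$ is central in $T$, then $T$ is abelian.
\end{lem}
\begin{proof}
Let $x,a,z$ be distinct letters. Modulo $R_2$, the element $\kappa_x(a)$ commutes with $\rho_x(z)$ and $\lambda_x(z)$, and so it equals $\kappa_z(a)$ by Lemma \ref{rename}. Given $\kappa_x(a)$ and $\kappa_y(b)$, choose distinct letters $z,z'\notin\{x,y,a,b\}$. In $T$ we obtain $[\kappa_x(a),\kappa_y(b)]=[\kappa_z(a),\kappa_{z'}(b)]=1$. The other Magnus generators lie in $R_2$.
\end{proof}

\begin{prop}\label{central}
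Let $c\geqslant2$ and $n\geqslant2c+7$. Suppose that $R_{c+1}\leqslant N$, and that
\begin{itemize}
\item[$(*)$] a central element of $T$ is trivial whenever it is a commutator in each of $\lfloor n/2\rfloor-c-1$ pairwise commuting subgroups of $T$.
\end{itemize}
Then the image of $R_c$ is central in $T$.
\end{prop}
\begin{proof}
We compute modulo $N$. For a letter $y$ and $b\geqslant2$, let $W_b(y)$ be generated by $\rho_y(\gamma_bF^y)$ and $\lambda_y(\gamma_bF^y)$. Let $W_1(y)$ be generated by $W_2(y)$ and $\kappa_y(F^y)$. The groups $W_1(y)$ generate $T$, and $W_{c+1}(y)=1$. Since the centre of $T$ is normalised by $\Aut(F)$, it suffices to show that $W_c(x)$ commutes with $W_1(y)$ for all letters $x,y$. This is clear when $x=y$.

We prove by downward induction on $b$, starting from $b=c+1$, that $W_c(x)$ commutes with $W_b(y)$ for all $x\neq y$. For $b\leqslant c$ it is enough to show that $g=[r,r']$ is trivial, where
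\[
r=\tau_x(u),\qquad r'=\tau'_y(v).
\]
Here $u\in F^x$ and $v\in F^y$ are simple commutators of weights $c$ and $b$, and $\tau\in\{\rho,\lambda\}$. Also $\tau'\in\{\rho,\lambda\}$ if $b\geqslant2$, and $\tau'=\kappa$ if $b=1$. We use a second induction, on the number of entries of $u$ equal to $y$ plus the number of entries of $v$ equal to $x$. Observe that $[r,r']$ is unchanged if one of its arguments is multiplied on the right by an element commuting with the other argument.

Call a letter \emph{new} if it differs from $x$, $y$ and the entries of $u$ and $v$. At most $2c+2$ letters are not new. Let $z$ be new.

Let $\nu$ be $\rho_x(z)$ or $\lambda_x(z)$. Then $\nu$ commutes with $r$, as $W_{c+1}(x)=1$, and $\nu r'\nu^{-1}=r'\tau'_y(v^{-1}\nu(v))$. By multilinearity, $v^{-1}\nu(v)$ lies in the group generated by $\gamma_{b+1}F^y$ and the simple commutators of weight $b$ in $F^y$ having fewer entries $x$ than $v$. By the two inductive hypotheses $\tau'_y(v^{-1}\nu(v))$ commutes with $r$. Hence $\nu$ commutes with $g$.

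Now let $\nu$ be $\rho_y(z)$ or $\lambda_y(z)$. Then $\nu r'\nu^{-1}\in r'W_{b+1}(y)$, and $W_{b+1}(y)$ commutes with $W_c(x)$. Also $\nu r\nu^{-1}=r\tau_x(u^{-1}\nu(u))$, and the last factor commutes with $r'$ by multilinearity and the second inductive hypothesis. Again $\nu$ commutes with $g$.

The automorphism $g$ lies in $[\mathcal A_{c-1},\mathcal A_1]\leqslant\mathcal A_c$. By Lemma \ref{rename} it commutes with $\omega_{xz}\omega_{yz'}$ for any two distinct new letters $z,z'$. Therefore
\begin{equation}\label{moved}
g=[\tau_z(u'),\tau'_{z'}(v')],
\end{equation}
where $u'$ and $v'$ arise from $u$ and $v$ by renaming $x,y$ as $z,z'$.

Let $h$ be a Magnus generator. As $n\geqslant2c+7$, we can choose $z$ and $z'$ not involved in $h$. Then $hgh^{-1}=[\tau_z(h(u')),\tau'_{z'}(h(v'))]$, with $h(u')\in u'\gamma_{c+1}F^z$ and $h(v')\in v'\gamma_{b+1}F^{z'}$. The first inductive hypothesis gives $hgh^{-1}=g$. So $g$ is central in $T$.

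Finally, there are $\lfloor n/2\rfloor-c-1$ disjoint pairs of new letters, and the corresponding groups $\langle\tau_z(u'),\tau'_{z'}(v')\rangle$ commute pairwise. By \eqref{moved} and $(*)$ we have $g=1$.
\end{proof}

\begin{cor}\label{survivor}
Let $c\geqslant2$ and $n\geqslant2c+7$. If $\phi$ maps $\IA_n$ onto a finite group which is not nilpotent, then $\phi\rho_y(w)\neq1$ for some basis, some letter $y$, and some simple commutator $w\in F^y$ of weight $c+1$.
\end{cor}
\begin{proof}
Otherwise $R_{c+1}$ lies in the intersection $N_0$ of the $\Aut(F)$-conjugates of $\ker\phi$. As $\IA_n$ is finitely generated, $\IA_n/N_0$ is finite. Let $N/N_0$ be its hypercentre. Then $T=\IA_n/N$ is non-trivial and has trivial centre, so $(*)$ holds for every $c$. Repeated use of Proposition \ref{central} shows that $R_c,\dots,R_2\leqslant N$. By Lemma \ref{weight two} the group $T$ is abelian, a contradiction.
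\end{proof}

\section{Unitary groups and permutation groups}\label{sec unitary}

We shall use the standard fact that an irreducible complex representation of a direct product is a tensor product of irreducible representations of the factors. If its dimension is $d$, then at most $\log_2d$ of the factors act with non-abelian image.

\begin{lem}\label{averaging}
Let $n\geqslant19$. Every unitary representation $\pi$ of $\IA_n$ of dimension at most $2^{(n-3)/16}$ kills $R_3$.
\end{lem}
\begin{proof}
Take any basis, a factor $A$ of rank $3$, and $w\in\gamma_3A$. We use the notation of Lemma \ref{classes}, with $m=n-3$. Let $\ell(\sigma)$ be the value of $\|\pi(g)-1\|^2$ for $g\in C(\sigma)$, in the Hilbert--Schmidt norm, and let $D=\sup_\sigma\ell(\sigma)<\infty$. We must show that $D=0$.

Let $y_1,\dots,y_m$ be any basis of $F(Y)$. The groups $H_j=\langle\kappa_{y_j}(A),\rho_{y_j}(A')\rangle$ commute pairwise, and $g_j=\rho_{y_j}(w)$ lies in $H_j'$ by \eqref{conj}. Decompose $\pi$ into orthogonal irreducible summands for $H_1\times\dots\times H_m$. Call $j$ \emph{active} on a summand if $g_j$ acts non-trivially on it. At most $m/16$ indices are active on each summand.

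Let $I$ be a uniformly random $8$-element subset of $\{1,\dots,m\}$. Fix a summand and an index $j$ active on it. The probability that $I$ contains $j$ and no other active index is at least
\[
\frac8m\Big(1-\frac7{16}\Big)=\frac9{2m}.
\]
In this event $\prod_{i\in I}g_i$ acts on the summand as $g_j$ does, and for different $j$ the events are disjoint. Summing over $j$ and over the summands, we get
\begin{equation}\label{average}
D\geqslant\mathbb E\,\ell\Big(\sum_{i\in I}\sigma_i\Big)\geqslant\frac9{2m}\sum_{j=1}^m\ell(\sigma_j).
\end{equation}
This holds for every basis of $\operatorname{Hom}(F(Y),\Z)$, in particular for $\sigma_1,\sigma_1+\sigma_2,\dots,\sigma_1+\sigma_m$.

Since $g_1=(g_1g_j)g_j^{-1}$, we have $\ell(\sigma_1)\leqslant2\ell(\sigma_1+\sigma_j)+2\ell(\sigma_j)$ for $j\geqslant2$. Summing over $j$ and applying \eqref{average} twice gives $(m-1)\ell(\sigma_1)\leqslant8mD/9$. Any epimorphism can serve as $\sigma_1$, so $(m-1)D\leqslant8mD/9$. As $m>9$, this forces $D=0$.
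\end{proof}

\begin{thm}\label{unitary}
Let $n\geqslant3$. Every unitary representation of $\IA_n$ of dimension at most $2^{(n-3)/16}$ has abelian image. In particular, every subgroup of $\IA_n$ of index at most $2^{(n-3)/16}$ contains the commutator subgroup.
\end{thm}
\begin{proof}
We may assume that the representation $\pi$ has dimension at least $2$, so that $n\geqslant19$. Let $N$ be the intersection of the kernels of the twists of $\pi$ by elements of $\Aut(F)$, and put $T=\IA_n/N$. By Lemma \ref{averaging} we have $R_3\leqslant N$.

We check $(*)$ for $c=2$. A non-trivial central element of $T$ acts as a scalar other than $1$ on an irreducible summand of some twist of $\pi$. If it is a commutator in each of $\lfloor n/2\rfloor-3$ commuting subgroups, then this summand has dimension at least $2^{\lfloor n/2\rfloor-3}>2^{(n-3)/16}$, which is impossible.

Proposition \ref{central} and Lemma \ref{weight two} now show that $T$ is abelian. For the second statement, take the permutation representation on the cosets.
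\end{proof}

\section{Invariant quotients of free groups}\label{sec inv}

A quotient of a factor $B$ is \emph{invariant} if its kernel is preserved by $\IA(B)$.

Let $\phi\colon\IA_n\to G$ be a homomorphism to a finite group. For a factor $B$ and a letter $y\notin B$ we define
\[
Q(y,B)=B\big/\{w\in B'\mid\phi\rho_y(w)=1\}.
\]
By \eqref{conj} this is an invariant quotient of $B$, and its derived subgroup is isomorphic to $\phi\rho_y(B')$. If $A\leqslant B$ is a smaller factor, then the image of $A$ in $Q(y,B)$ is $Q(y,A)$. We write $\overline Q(y,B)$ for $Q(y,B)$ modulo its centre, which is again an invariant quotient.

\begin{lem}\label{product}
We have $|G|\geqslant\prod_y|\overline Q(y,B)'|$, where $y$ runs over the letters outside $B$.
\end{lem}
\begin{proof}
The groups $H_y=\phi\langle\kappa_y(B),\rho_y(B')\rangle$ commute pairwise, so the group they generate maps onto $\prod_yH_y/Z(H_y)$. If $w\in B'$ and $\phi\rho_y(w)\in Z(H_y)$, then $w$ is central in $Q(y,B)$ by \eqref{conj}. Hence $|H_y/Z(H_y)|\geqslant|\overline Q(y,B)'|$.
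\end{proof}

\begin{lem}\label{class}
Let $Q$ be an invariant quotient of a factor $B$ of rank $r$. If $Q$ is nilpotent of class at least $c$, where $3\leqslant c\leqslant r$, then $|Q'|\geqslant2^{(c-2)(r-c)}$.
\end{lem}
\begin{proof}
Dividing by $\gamma_{c+1}Q$, we may assume that the class is $c$. Choose a simple commutator $w=[a_1,\dots,a_c]$ which is non-trivial in $Q$, and let $Z$ be a set of $r-c$ letters of $B$ distinct from the $a_i$.

Fix $2\leqslant i\leqslant c-1$ and put $d=c-i+1$. For $z\in Z$ the automorphism $\alpha_z=\rho_z([a_1,\dots,a_i])$ lies in $\mathcal A_{i-1}$. So $g\mapsto g^{-1}\alpha_z(g)$ defines a homomorphism $\gamma_dQ/\gamma_{d+1}Q\to\gamma_cQ$. For $z'\in Z$ it sends $[z',a_{i+1},\dots,a_c]$ to $w$ if $z'=z$, and to $1$ otherwise. Thus none of these $r-c$ commutators lies in the subgroup of $\gamma_dQ/\gamma_{d+1}Q$ generated by the others. It follows that $|\gamma_dQ/\gamma_{d+1}Q|\geqslant2^{r-c}$ for each $2\leqslant d\leqslant c-1$.
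\end{proof}

\begin{lem}\label{metabelian}
Let $Q$ be an invariant quotient of $B=A*F(z_1,\dots,z_k)$, where $A$ is a factor. If the image of $A$ is not metabelian, then $|Q'|\geqslant2^{k(k-1)/2}$.
\end{lem}
\begin{proof}
Choose $u,v\in A'$ which do not commute in $Q$, and let $U_j$ be the image of $A*F(z_1,\dots,z_j)$. It suffices to show that $|U_{j+1}':U_j'|\geqslant2^j$ for $0\leqslant j<k$. For $I\subseteq\{1,\dots,j\}$ let $z_I$ be the product of the $z_i$ with $i\in I$, in increasing order.

We claim that for $I\neq I'$ the element $g=z_I^{-1}z_{I'}$ does not commute with $u$ in $Q$. Some letter $z_i$ occurs exactly once in this word, say $g=pz_i^{\pm1}q$. The substitution $z_i^{\pm1}\mapsto z_i^{\pm1}qvq^{-1}$ lies in $\IA(B)$, fixes $u$, and sends $g$ to $gv$. If $g$ commuted with $u$, then so would $gv$, and hence $v$. This proves the claim.

Put $z=z_{j+1}$, and suppose that $U_j'[z_I,z]=U_j'[z_{I'},z]$ with $I\neq I'$. Then $zgz^{-1}\in U_j$, so this element of $Q$ is fixed by $\rho_z(u)$. That is, $zugu^{-1}z^{-1}=zgz^{-1}$, contrary to the claim. Hence the $2^j$ elements $[z_I,z]$ lie in distinct cosets of $U_j'$.
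\end{proof}

The next lemma passes from a single relation between letters to a law on a factor.

\begin{lem}\label{law}
Let $K$ be a characteristic subgroup of $F(x_1,\dots,x_r)$ containing $[[x_1,x_2],[x_3,x_4],x_5]$. Then $K$ contains $[B'',B]$, where $B=F(x_6,\dots,x_r)$.
\end{lem}
\begin{proof}
For distinct letters $p,q\notin B$, let $D(p,q)$ be generated by the images of $[p,q]$ under the automorphisms of $B*F(p,q)$ which fix $B$ pointwise. For $g,h\in B$ we have
\[
[gp,q]=[gpg^{-1},gqg^{-1}]\,[g,q],\qquad[g,hq]=[g,h]\,[hgh^{-1},hqh^{-1}].
\]
The first identity shows that $[g,q]\in D(p,q)$ for all $g\in B$. The second then shows that $B'\leqslant D(p,q)$.

Let $B_1=B*F(x_1,\dots,x_4)$, and let $Z$ be the preimage in $B_1$ of the centre of $B_1/(B_1\cap K)$. This is a characteristic subgroup of $B_1$. Applying $\rho_{x_5}(g)$ with $g\in B_1$ to the given relation, we see that $[[x_1,x_2],[x_3,x_4]]\in Z$. So modulo $Z$ the element $[x_1,x_2]$ commutes with $D(x_3,x_4)$, and hence with $B'$. Therefore $B'$ commutes modulo $Z$ with $D(x_1,x_2)$, and hence with itself. Thus $B''\leqslant Z$.
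\end{proof}

\section{Steinberg groups}\label{sec st}

For a commutative ring $R$ and $m\geqslant3$, the Steinberg group $\St_m(R)$ has generators $E_{lj}(r)$, where $l\neq j$ range over $m$ indices and $r\in R$. Its relations say that $E_{lj}$ is additive, that $E_{lj}(r)$ and $E_{ki}(r')$ commute if $j\neq k$ and $i\neq l$, and that
\[
[E_{kl}(r'),E_{lj}(r)]=E_{kj}(r'r)
\]
for distinct $k,l,j$. The group is perfect. For $m\geqslant4$ the natural map $\St_m(R)\to\SL_m(R)$ has central kernel, by van der Kallen \cite{vdK}.

Elementary matrices in the Magnus representation were used by Bachmuth--Mochizuki \cite{BM} to study free metabelian groups. We need their counterparts in a quotient which is not known to factor through $J$. Throughout this section $n\geqslant6$, the notation is that of Section \ref{sec lin}, and $\psi$ is a homomorphism from $\IA_n$ to a finite group which satisfies the following conditions.
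\begin{enumerate}
\item[(S1)] For some $c\geqslant2$ we have $\psi\rho_y(\gamma_cA\cap A'')=1$ for all factors $A$ of rank at most $5$ and all letters $y\notin A$.
\item[(S2)] There are distinct $j,l\geqslant2$ such that $\psi\rho_{x_j}(u_N(x_l))\neq1$ for all $N$.
\end{enumerate}

Let $S$ be a set of at most five indices with $1\in S$, and let $j\notin S$. Put $A=F(x_i\mid i\in S)$ and $\Lambda_S=\Z[t_i^{\pm1}\mid i\in S]$. By (S1) the rule $\partial u\mapsto\psi\rho_{x_j}(u)$ is a well-defined homomorphism on $\partial(\gamma_cA)$. Its image is therefore a finite abelian group, and the map is $\Lambda_S$-linear when $t_i$ acts as conjugation by $\psi\kappa_{x_j}(x_i)$. Choose $N_0\geqslant1$ such that $s^{N_0}$ acts as an idempotent on each of these finitely many finite modules.

Let $K_S$ be the free $\Lambda_S[s^{-1}]$-module on the $f_l$ with $l\in S\smallsetminus\{1\}$. If $v\in K_S$, then $s^Nv\in\partial(\gamma_cA)$ for all large $N$, by \eqref{engel}. For a sufficiently large multiple $N$ of $N_0$ we put
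\[
\mu_j(v)=\psi\rho_{x_j}(u),\qquad\text{where }u\in\gamma_cA\text{ and }\partial u=s^Nv .
\]
This does not depend on $u$, $N$ or $S$. The map $\mu_j$ is $\Lambda_S$-linear on $K_S$, and $\mu_j(s^{N_0}v)=\mu_j(v)$. By \eqref{conj},
\begin{equation}\label{equiv}
\psi(g)\,\mu_j(v)\,\psi(g)^{-1}=\mu_j(J(g)v)\qquad\text{for }g\in\IA(A),\ v\in K_S.
\end{equation}
Let $\Omega=\Z[t_1^{\pm1},s^{-1}]$. For distinct $l,j\in\{2,\dots,n\}$ and $r\in\Omega$ define $E_{lj}(r)=\mu_j(rf_l)$, and let $P$ be the group generated by these elements.

\begin{prop}\label{steinberg}
There is a homomorphism from $\Omega$ onto a finite field $\F_q$, with $q\geqslant3$, and an epimorphism $P\to\PSL_{n-1}(q)$ sending each $E_{lj}(r)$ to the corresponding elementary matrix.
\end{prop}
\begin{proof}
We check the Steinberg relations. The map $E_{lj}$ is additive, and $E_{lj}(r)$ commutes with $E_{kj}(r')$, because $\mu_j$ is a homomorphism on $K_{\{1,k,l\}}$. Next, $E_{lj}(r)=\psi\rho_{x_j}(u)$ for some $u\in F(x_1,x_l)$. So it commutes with $E_{ki}(r')$ if $i\neq j$, $j\neq k$ and $i\neq l$. Finally, let $k,l,j$ be distinct. By \eqref{elem}, and by \eqref{equiv} with $S=\{1,k,l\}$,
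\[
E_{kl}(r')E_{lj}(r)E_{kl}(r')^{-1}=\mu_j(rf_l+s^Nr'rf_k)=E_{kj}(r'r)E_{lj}(r).
\]

The common kernel of the maps $E_{lj}$ is an ideal of finite index in $\Omega$, and it is proper by (S2). Let $R$ be the quotient ring. Then $P$ is a non-trivial quotient of $\St_{n-1}(R)$. Consider the epimorphism
\[
\St_{n-1}(R)\to\prod_{\mathfrak m}\PSL_{n-1}(R/\mathfrak m),
\]
where $\mathfrak m$ runs over the maximal ideals of $R$. Its kernel is solvable, by van der Kallen's theorem and because the radical of $R$ is nilpotent. As $P$ is perfect and non-trivial, the kernel of $\St_{n-1}(R)\to P$ cannot map onto the product. Its image is thus a proper normal subgroup of a product of non-abelian simple groups, and projects trivially to one of them. This gives the required epimorphism. Both $t_1$ and $t_1-1$ are invertible in $R/\mathfrak m$, so $q\geqslant3$.
\end{proof}

\section{The conclusion}\label{sec end}

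Let $n\geqslant60$, and let $\phi\colon\IA_n\to G$ be an epimorphism onto a non-nilpotent group of the least possible order. Then $G$ has trivial centre. By Proposition \ref{natural} and Lemma \ref{orders},
\begin{equation}\label{small}
|G|\leqslant|\PGL_{n-1}(3)|<3^{(n-1)^2-1}<2^{1.6(n-1)^2}.
\end{equation}
The groups $Q(y,B)$ below are those associated with $\phi$.

\begin{lem}\label{cbm}
For every basis, every factor $B$ of rank at most $n-6$ and every letter $y\notin B$, the subgroup $Q(y,B)''$ is central in $Q(y,B)$.
\end{lem}
\begin{proof}
Let $w=[[x_1,x_2],[x_3,x_4],x_5]$ and $A=F(x_1,\dots,x_5)$. Suppose that $\phi\rho_y(w)\neq1$ for some basis and some letter $y\notin A$. By Corollary \ref{spread} we may assume that this holds for all $y\notin A$. Let $B_0\geqslant A$ be a factor of rank $n-10$. For each of the ten letters $y\notin B_0$, the image of $A$ in $\overline Q(y,B_0)$ is not metabelian. Lemmas \ref{product} and \ref{metabelian} give $|G|\geqslant2^{5(n-15)(n-16)}$. This contradicts \eqref{small}, by Lemma \ref{numbers}(1).

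So $\phi$ kills every $\Aut(F)$-conjugate of $\rho_y(w)$. The elements of $(F^y)'$ with this property form a characteristic subgroup of $F^y$, to which we apply Lemma \ref{law}.
\end{proof}

\begin{lem}\label{S1}
For every basis, $\phi$ satisfies \textup{(S1)}.
\end{lem}
\begin{proof}
Let $A$ be a factor of rank at most $5$, and let $y\notin A$. It suffices to show that $Q(y,A)$ is nilpotent or metabelian. Suppose that it is neither. Choose a factor $B\geqslant A$ of rank $n-6$ with $y\notin B$, and put $Q=Q(y,B)$. Lemma \ref{metabelian} gives
\[
|Q'|\geqslant2^{(n-11)(n-12)/2}.
\]

By Lemma \ref{cbm} the group $Q/Q''$ is not nilpotent. Number the letters of $B$ as in Lemma \ref{two letters}, and consider the action $\psi\colon\IA(B)\to\Aut(Q'/Q'')$. It satisfies (S1), since multiplying a letter by an element of $B''$ has no effect on $Q/Q''$. It satisfies (S2), since $\rho_{x_3}(u_N(x_2))$ multiplies $u_1(x_3)$ by $u_{N+1}(x_2)$ modulo $B''$, by \eqref{elem} and \eqref{engel}. Proposition \ref{steinberg} and Lemma \ref{orders} show that the image of $\psi$ has order at least $3^{(n-7)^2-2}$.

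The subgroup $M=\phi\rho_y(B')\cong Q'$ is normalised by $\phi(\IA(B))$, and the resulting action on $M/M'$ is $\psi$. As $M$ acts trivially on $M/M'$, we get $|G|\geqslant|Q'|\cdot3^{(n-7)^2-2}$. Now \eqref{small} yields $|Q'|<3^{12n-47}<2^{1.6(12n-47)}$, which contradicts the lower bound above by Lemma \ref{numbers}(3).
\end{proof}

\begin{lem}\label{S2}
For some ordered basis, $\phi$ satisfies \textup{(S2)}.
\end{lem}
\begin{proof}
By Corollaries \ref{survivor} and \ref{spread} there are a basis, a factor $A$ of rank $15$, and an element $w\in\gamma_{15}A$ with $\phi\rho_y(w)\neq1$ for all letters $y\notin A$. Let $B\geqslant A$ be a factor of rank $r=14+\lfloor(n-14)/2\rfloor$.

Suppose that $Q(y,B)$ is nilpotent for every $y\notin B$. Then each $\overline Q(y,B)$ has class at least $14$, and Lemmas \ref{product} and \ref{class} give
\[
\log_2|G|\geqslant12(r-14)(n-r)\geqslant3(n-14)^2-3.
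\]
This contradicts \eqref{small}, by Lemma \ref{numbers}(2). So some $Q=Q(y,B)$ is not nilpotent. As $r\leqslant n-6$, Lemma \ref{cbm} shows that $Q/Q''$ is not nilpotent either. Lemma \ref{two letters} provides letters $x_1,x_2\in B$ with $\phi\rho_y(u_N(x_2))\neq1$ for all $N$.
\end{proof}

\begin{thm}\label{main}
Let $n\geqslant60$, and let $\phi\colon\IA_n\to G$ be an epimorphism onto a finite group which is not nilpotent. Then $|G|\geqslant|\PGL_{n-1}(3)|$. Equality holds if and only if $\ker\phi$ is one of the $2^n-1$ distinct subgroups $\ker\phi_\chi$.
\end{thm}
\begin{proof}
By Proposition \ref{natural}, it is enough to take $G$ of least order and to show that $\ker\phi=\ker\phi_\chi$ for some $\chi$. By Lemmas \ref{S1} and \ref{S2}, Section \ref{sec st} applies to $\psi=\phi$ for a suitable basis.

\smallskip\noindent\emph{Step 1: the group $P$.}
The subgroup $P\leqslant G$ maps onto $\PSL_{n-1}(q)$ with $q\geqslant3$. Lemma \ref{orders} and \eqref{small} force $q=3$, so $t_1$ is sent to $-1$ and $s$ to $1$. Write $L=\PSL_{n-1}(3)$. We have $|G|\leqslant2|L|$. If the kernel of $P\to L$ were non-trivial, then $P=G$ would have a normal subgroup of order $2$, and hence a non-trivial centre. So we may identify $P$ with $L$. It has index at most $2$ in $G$. Its centraliser is normal of order at most $2$, hence trivial, and so $G$ embeds in $\Aut(L)$.

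For $j\geqslant2$ let $U_j\leqslant L$ be generated by the $E_{lj}(1)$. It consists of the maps $f_j\mapsto f_j+v$, with $v$ in the span of the other basis vectors, and we identify it with that span. A matrix calculation shows that $U_j$ is its own centraliser in $L$.

\smallskip\noindent\emph{Step 2: the character.}
Let $j\geqslant2$ and $i\neq j$, and put $\theta=\phi\kappa_{x_j}(x_i)$. The element $\theta E_{lj}(1)\theta^{-1}=\mu_j(t_if_l)$ lies in $L$. It commutes with every $E_{kj}(1)$, since both lie in $\mu_j(K_{\{1,i,k,l\}})$. Hence $\theta$ normalises $U_j$.

Moreover, $\theta$ commutes with $E_{lk}(1)$ whenever $k\notin\{i,j\}$ and $l\neq j$. This element acts on $U_j$ by $f_k\mapsto f_k+f_l$. So $\theta$ preserves each line $\F_3f_l$ in $U_j$, and has the same eigenvalue on all of them. Call this eigenvalue $\chi_j(t_i)$; note that $\chi_j(t_1)=-1$. By linearity, $\mu_j$ is obtained on each $K_S$ by substituting $\chi_j(t_i)$ for $t_i$.

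Let $j,k\geqslant2$ be distinct, let $i\notin\{j,k\}$, and pick $l\notin\{1,j,k\}$. We conjugate $E_{jk}(1)=\mu_k(f_j)$ by $\mu_j(t_if_l)=E_{lj}(\chi_j(t_i))$. By \eqref{elem}, and by \eqref{equiv} with $S=\{1,i,j,l\}$, the result is $E_{jk}(1)E_{lk}(\chi_k(t_i))$. By the Steinberg relations it is $E_{jk}(1)E_{lk}(\chi_j(t_i))$. So $\chi_j(t_i)$ does not depend on $j$. We obtain a character $\chi\colon F\to\F_3^\times$ with $\chi(x_1)=-1$, and we regard $L$ as $\PSL(V_\chi)$.

\smallskip\noindent\emph{Step 3: the quotient map.}
Let $h$ be a Magnus generator, and let $x_j$, with $j\geqslant2$, be a letter not involved in $h$. Apply \eqref{equiv} to $v=f_l$, with $S$ consisting of $1$, $l$ and the indices involved in $h$. We find that $\phi(h)$ acts on $U_j$ by $v\mapsto J_\chi(h)v$. Conjugation by $\phi_\chi(h)$ acts on $U_j$ in the same way, since $J_\chi(h)$ preserves the $f_j$-coordinate.

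The automorphisms of $L$ induced by $\phi(h)$ and $\phi_\chi(h)$ therefore differ by an automorphism $\alpha$ which is trivial on $U_j$ for at least $n-4$ values of $j$. A generator $E=E_{lk}(1)$ normalises $U_j$ for all $j\neq l$. Hence $E^{-1}\alpha(E)$ centralises two distinct groups $U_j$ and $U_{j'}$, and so it lies in $U_j\cap U_{j'}=1$. Thus $\alpha$ is trivial.

It follows that $\phi$ and $\phi_\chi$ induce the same homomorphism $\IA_n\to\Aut(L)$. Both $G$ and $\PGL(V_\chi)$ embed in $\Aut(L)$, and so $\ker\phi=\ker\phi_\chi$.
\end{proof}

\appendix
\section{Computations}

\begin{lem}\label{orders}
For $m\geqslant3$ and every prime power $q$ we have
\[
q^{m^2-2}\leqslant|\PSL_m(q)|\leqslant|\PGL_m(q)|<q^{m^2-1}.
\]
In particular $|\PSL_m(q)|>|\PGL_m(3)|$ for $q\geqslant4$.
\end{lem}
\begin{proof}
We have $|\PGL_m(q)|=q^{m^2-1}\prod_{i=2}^m(1-q^{-i})$, and the product is at least $1-\sum_{i\geqslant2}q^{-i}\geqslant(q-1)/q$. The index of $\PSL_m(q)$ in $\PGL_m(q)$ is at most $q-1$. Finally, $4^{m^2-2}>3^{m^2-1}$ for $m\geqslant3$.
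\end{proof}

\begin{lem}\label{numbers}
For $n\geqslant60$ we have
\begin{enumerate}
\item $5(n-15)(n-16)>1.6(n-1)^2$;
\item $3(n-14)^2-3>1.6(n-1)^2$;
\item $(n-11)(n-12)/2>1.6(12n-47)$.
\end{enumerate}
\end{lem}
\begin{proof}
With $n=60+k$, the differences between the two sides are
\[
3.4k^2+256.2k+4330.4,\qquad1.4k^2+87.2k+775.4,\qquad0.5k^2+29.3k+99.2.\qedhere
\]
\end{proof}

\end{document}
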